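\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cov}{cov}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dd}{\mathfrak{d}_\kappa}
\newcommand{\qeddiamond}{\renewcommand{\qedsymbol}{$\diamond$}}

\begin{document}

\title[Monoids in No Maximal Subsemigroup]%
{Transformation Monoids That Lie in No Maximal Subsemigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in ZFC that if $|\Omega|$ is an infinite successor cardinal, then the
semigroup of all maps $\Omega\to\Omega$ has a proper submonoid which lies in no
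maximal subsemigroup. The same is true of every infinite set $\Omega$ with
$2^{|\Omega|}=|\Omega|^+$.
\end{abstract}

\maketitle

\section{Introduction}

Zorn's Lemma shows that a proper subsemigroup $H$ of a semigroup $T$ lies in a
maximal subsemigroup whenever $T$ is generated by $H$ together with finitely
many further elements. If $T=\Omega^\Omega$ is the full transformation
semigroup on a finite set, then this applies to every $H$. If $\Omega$ is
infinite, it still applies to many natural subsemigroups, and the maximal
subsemigroups above some of them are known. Gavrilov \cite{gavrilov} and Pinsker
\cite{pinsker} found those that contain $\Sym(\Omega)$ when $|\Omega|$ is
countable or regular, respectively. East, Mitchell and P\'eresse \cite{emp} did
so for all infinite $\Omega$, and treated several subgroups of $\Sym(\Omega)$ as
well. They also raised the general question:
\begin{quote}
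\emph{Does every proper subsemigroup of $\Omega^\Omega$ lie in a maximal
subsemigroup?}
\end{quote}
They expected the answer to be negative under suitable set-theoretic
hypotheses. To our knowledge no counterexample has been given, even under such
hypotheses.

The closest earlier results concern groups and clones. Baumgartner, Shelah and
Thomas \cite{bst} proved it consistent that $\Sym(\Omega)$ has a proper subgroup
lying in no maximal subgroup. Goldstern and Shelah \cite{gs1,gs2} proved that
on a set of regular cardinality $\kappa$ with $2^\kappa=\kappa^+$ some proper
clone lies in no maximal clone; see also \cite{gp}. Neither result answers the
question above. Every subgroup of $\Sym(\Omega)$ lies in a maximal subsemigroup
of $\Omega^\Omega$ (see \cite{emp}). The unary part of the clone of \cite{gs1}
lies in no maximal member of the lattice of \emph{downward closed} monoids, but
we shall see in Section~\ref{sec-versus} that it does lie in a maximal
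subsemigroup.

In this paper we answer the question negatively, and for successor cardinals we
need no hypothesis beyond ZFC. One of our tools is related to the idea behind the ultralocal
closure of Kearnes and Szendrei \cite{ks}, which goes back to Vaggione
\cite{vaggione}. They compare an operation with a clone at points of
ultrapowers, and show that agreement at all such points amounts to agreement on
the pieces of a finite cover. The second of our two constructions uses such covers.
\begin{itemize}
\item On a successor cardinal, the absence of a certain finite cover yields an
ultrafilter. We then find a monoid above which one point of the corresponding
ultrapower decides whether a semigroup is all of $\Omega^\Omega$.
\item On an arbitrary infinite set, closure under finite covers yields a chain
of proper monoids. We then find a monoid such that every proper semigroup above
it is contained in a member of the chain.
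\end{itemize}

Let $|\Omega|=\kappa$ be infinite. Call a proper submonoid $M$ of
$\Omega^\Omega$ \emph{remote} if
\[
\langle H\cup F\rangle\ne\Omega^\Omega
\]
whenever $H$ is a proper subsemigroup containing $M$, and $F$ is a set of at
most $\kappa$ maps. A remote monoid lies in no maximal subsemigroup, as one sees
by taking $F=\{f\}$ with $f\notin H$. Our main results are:
\begin{enumerate}
\item If $\kappa$ is a successor cardinal, then $\Omega^\Omega$ has a remote
submonoid (Theorem~\ref{thm-successor}).
\item The same holds if $2^\kappa=\kappa^+$, whether $\kappa$ is regular or
singular. It also holds if $\kappa=\omega$ and the real line is not a union of
fewer than $2^\omega$ meager sets (Theorem~\ref{thm-generic}).
\item Under GCH, the question has a positive answer exactly when $\Omega$ is
finite (Corollary~\ref{cor-gch}).
\item The method used for (1) cannot work for countable $\Omega$
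(Theorem~\ref{thm-omega}).
\end{enumerate}
We do not decide whether ZFC alone gives a counterexample on a countable set.

\section{Preliminaries}\label{sec-prelim}

We take $\Omega$ to be an infinite cardinal $\kappa$, and write $T$ for the
monoid of all maps $\kappa\to\kappa$. Maps are composed from right to left.
An ordinal is the set of its predecessors, so for $f\in T$ and
$\alpha,\beta<\kappa$ we have
\[
f[\alpha]\setminus\beta=\{f(\xi):\xi<\alpha\text{ and }f(\xi)\ge\beta\}.
\]
The relation $f\le g$ means that $f(\alpha)\le g(\alpha)$ for all $\alpha$.
For $W\subseteq T$ we put $W(x)=\{w(x):w\in W\}$ and
$W[X]=\bigcup_{x\in X}W(x)$. A set is \emph{small} if it has fewer than $\kappa$
elements. We work with two kinds of monoids, one defined by covers and one by
growth.

The next lemma is a variant of the case $\lambda=1$ of
\cite[Theorem~3.1]{ks}, in which maps with small range play the role of
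constants.

\begin{lm}\label{lm-cover}
For a submonoid $K$ of $T$ and a map $f\in T$ the following are equivalent.
\begin{enumerate}
\item[$(\dagger)$] Every ultrafilter on $\kappa$ has a member $A$ such that
either $f[A]$ is small or $f|_A=w|_A$ for some $w\in K$.
\item[$(\ddagger)$] There are a finite set $W\subseteq K$ and a small set $C$
such that $f(x)\in W(x)\cup C$ for all $x<\kappa$.
\end{enumerate}
The maps with these properties form a monoid $K^\sharp$ containing $K$.
\end{lm}

\begin{proof}
Condition $(\ddagger)$ says that finitely many sets $A$ of the kinds described
in $(\dagger)$ cover $\kappa$. This fails exactly when the complements of all
such sets have the finite intersection property, that is, when these
complements lie in a common ultrafilter.

If $W,C$ witness $(\ddagger)$ for $f$, and $W',C'$ witness it for $f'$, then the
finite set $\{w'\circ w:w'\in W',\,w\in W\}$ and the small set $W'[C]\cup C'$
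witness it for $f'\circ f$. Clearly $K\subseteq K^\sharp$.
\end{proof}

When $\kappa=\omega$ and $K$ contains the constants, $K^\sharp$ is the unary
part of the clone $\Upsilon_2(\langle K\rangle)$ of \cite{ks}. We say that $f$
\emph{escapes} a finite set $W\subseteq T$ if
\[
|\{f(x):x<\kappa,\ f(x)\notin W(x)\}|=\kappa.
\]
Thus $f\notin K^\sharp$ if and only if $f$ escapes every finite subset of $K$.

For the rest of this section $\kappa$ is regular. As in \cite{gs1}, a
\emph{growth function} is a nondecreasing map $h\in T$ with $h(\alpha)>\alpha$
for all $\alpha$. Let $\GG$ be the set of growth functions. By regularity, every
member of $T$ is below a member of $\GG$. A set $G\subseteq\GG$ is
\emph{cofinal} if every member of $T$ is below a member of $G$. A \emph{growth
class} is a nonempty subset of $\GG$ closed under composition. Since
$h,h'\le h'\circ h$ for $h,h'\in\GG$, growth classes are directed. Each growth
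class $G$ determines a monoid
\[
B(G)=\{f\in T: f\le h\text{ for some }h\in G\}.
\]

On a successor cardinal $\kappa=\mu^+$, with $\mu$ infinite, we may allow a map
to violate its bound at a few values. Put
\[
N(G)=\bigl\{f\in T:\text{for some }h\in G,\ \
|f[\alpha]\setminus h(\alpha)|<\mu\text{ for all }\alpha<\kappa\bigr\}.
\]

\begin{lm}\label{lm-N}
Let $\kappa=\mu^+$, and let $G$ be a growth class.
\begin{enumerate}
\item[{\rm(1)}] $N(G)$ is a monoid containing $B(G)$.
\item[{\rm(2)}] If $G$ is not cofinal, and some $p\in G$ satisfies
$p(\alpha)\ge\alpha+\mu$ for all $\alpha$, then $N(G)\ne T$.
\end{enumerate}
\end{lm}

\begin{proof}
If $f\le h$ with $h\in G$, then $f[\alpha]\subseteq h(h(\alpha))$ for all
$\alpha$. Hence $B(G)\subseteq N(G)$. If $h$ and $h'$ witness that $f$ and $f'$
belong to $N(G)$, then
\begin{equation}\label{eq-compose}
(f'\circ f)[\alpha]\setminus h'(h(\alpha))\ \subseteq\
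\bigl(f'[h(\alpha)]\setminus h'(h(\alpha))\bigr)
\cup f'\bigl[f[\alpha]\setminus h(\alpha)\bigr].
\end{equation}
Both sets on the right have fewer than $\mu$ elements. This proves (1).

For (2), choose $g\in\GG$ below no member of $G$, and an injective map
$\iota\ge g$. Let $h\in G$. Since $h\circ p\in G$, there is an $\alpha$ with
$h(\alpha+\mu)<g(\alpha)$. The map $\iota$ sends the interval
$[\alpha,\alpha+\mu)$ to $\mu$ distinct ordinals, all at least $g(\alpha)$. So
$\iota[\alpha+\mu]\setminus h(\alpha+\mu)$ has $\mu$ elements. As $h$ was
arbitrary, $\iota\notin N(G)$.
\end{proof}

\section{Testing a semigroup in one ultrapower}\label{sec-test}

In this section and the next, $\kappa=\mu^+$ with $\mu$ infinite. For an
unbounded set $A\subseteq\kappa$ define the growth function
\[
n_A(\alpha)=\min\{\beta\in A:\beta>\alpha\}.
\]
Let $\UU$ be a uniform ultrafilter on $\kappa$, that is, one whose members are
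unbounded. Let $G_\UU$ be the growth class generated by $\{n_A:A\in\UU\}$, and
for $g\in\GG$ let $G_{\UU,g}$ be the growth class generated by
$G_\UU\cup\{g\}$. Since $n_A,n_{A'}\le n_{A\cap A'}$ for $A,A'\in\UU$,
\begin{equation}\label{eq-normal}
\text{each member of $G_{\UU,g}$ is below $(n_A\circ g)^k$ for some
$A\in\UU$ and $k\ge1$.}
\end{equation}
Our candidate for a remote monoid is
\[
M_\UU=B(G_\UU).
\]
This way of attaching a monoid to a filter is taken from \cite{gs1}. The
following theorem describes all semigroups above $M_\UU$, whether or not they
are downward closed.

\begin{thm}\label{thm-test}
Let $\UU$ be a uniform ultrafilter on $\kappa=\mu^+$, and let $H$ be a
subsemigroup of $T$ containing $M_\UU$. Consider the condition
\begin{enumerate}
\item[$(*)$] for every $g\in\GG$ there is an $f\in H$ such that
\[
\{\alpha<\kappa:|f[\alpha]\setminus g(\alpha)|=\mu\}\in\UU.
\]
\end{enumerate}
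If $(*)$ holds, then $H=T$. If $(*)$ fails, then $H\subseteq N(G_{\UU,g})$ for
some $g\in\GG$.
\end{thm}

Condition $(*)$ concerns the single point $a=\id/\UU$ of the ultrapower
$\kappa^\kappa/\UU$. It says that for each $g$, some member of $H$ takes $\mu$
values at or beyond $g(a)$ on the ordinals below $a$, where the values are
counted inside the ultrapower. To pass from this local information to all of
$T$ we use a matching argument.

\begin{lm}\label{lm-sdr}
Let $(W_\xi)_{\xi<\kappa}$ be sets of cardinality $\mu$ such that no point
belongs to $W_\xi$ for more than $\mu$ indices $\xi$. Then there are pairwise
distinct points $w_\xi\in W_\xi$ $(\xi<\kappa)$.
\end{lm}

\begin{proof}
Join two indices if the corresponding sets meet. Each index has at most $\mu$
neighbors, so each connected component has at most $\mu$ elements. Well-order a
component in order type at most $\mu$, and choose its points $w_\xi$ one at a
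time. At each step fewer than $\mu$ points have been used, so a new one is
available. Points chosen for different components are automatically distinct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-test}]
Suppose first that $(*)$ fails for $g$, and let $f\in H$. Every $\alpha<\kappa$
has at most $\mu$ elements, so the set
\[
A=\{\alpha<\kappa:|f[\alpha]\setminus g(\alpha)|<\mu\}
\]
belongs to $\UU$. For any $\alpha<\kappa$, the set
$f[\alpha]\setminus g(n_A(\alpha))$ is contained in
$f[n_A(\alpha)]\setminus g(n_A(\alpha))$, which has fewer than $\mu$ elements
because $n_A(\alpha)\in A$. Thus $g\circ n_A$ witnesses that
$f\in N(G_{\UU,g})$.

Now suppose that $(*)$ holds, and let $t\in T$. Choose $g\in\GG$ with $t\le g$.
By $(*)$ there are $f\in H$ and $A\in\UU$ such that, for every $\xi<\kappa$, the
set
\[
W_\xi=f[n_A(\xi)]\setminus g(n_A(\xi))
\]
has cardinality $\mu$. Every $w\in W_\xi$ satisfies $w\ge g(\xi)$, and hence
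\begin{equation}\label{eq-high}
w>\xi\qquad\text{and}\qquad w\ge t(\xi).
\end{equation}
By the first inequality, each $w<\kappa$ belongs to $W_\xi$ for at most $\mu$
indices. Lemma~\ref{lm-sdr} therefore provides distinct points
$w_\xi\in W_\xi$.

For each $\xi$ choose $s(\xi)<n_A(\xi)$ with $f(s(\xi))=w_\xi$. Define $r\in T$
by $r(w_\xi)=t(\xi)$, and $r(w)=0$ for all other $w$. Then $s\le n_A$, and
$r\le\id\le n_A$ by the second inequality in \eqref{eq-high}. So
$r,s\in M_\UU\subseteq H$, and $t=r\circ f\circ s\in H$.
\end{proof}

\section{Successor cardinals}\label{sec-successor}

We can now state the main theorem.

\begin{thm}\label{thm-successor}
If $\kappa$ is an infinite successor cardinal, then there is a uniform
ultrafilter $\UU$ on $\kappa$ such that $M_\UU$ is remote. In particular,
$M_\UU$ is a proper submonoid of $T$ that lies in no maximal subsemigroup.
\end{thm}

Some care is needed in the choice of $\UU$. For instance, $M_\UU=T$ if $\UU$
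contains all closed unbounded sets. The next lemma supplies a suitable
ultrafilter. It is an uncountable counterpart of the theorem of Laflamme and Zhu
\cite{lz} that some nonprincipal ultrafilter on $\omega$ has no $Q$-point below
it in the Rudin--Blass order.

\begin{lm}\label{lm-ultra}
There is a uniform ultrafilter $\UU$ on $\kappa$ such that $G_{\UU,g}$ is not
cofinal for any $g\in\GG$.
\end{lm}

\begin{proof}
Let $\dd$ be the least size of a cofinal subset of $\GG$. Diagonalization shows
that $\dd>\kappa$. For $h,h'\in\GG$ put
\[
P(h,h')=\{\alpha<\kappa:h(\alpha)<h'(\alpha)\}.
\]

\begin{clm}\label{clm-unbounded}
If $\HH\subseteq\GG$ and $|\HH|<\dd$, then there is a $g'\in\GG$ such that
$P(h,g')$ is unbounded for every $h\in\HH$.
\end{clm}

\begin{proof}[Proof of Claim~\ref{clm-unbounded}]
There are fewer than $\dd$ functions $\max(h,\delta)$ with $h\in\HH$ and
$\delta<\kappa$. Choose $g'\in\GG$ below none of them. If $P(h,g')$ were
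contained in some $\beta<\kappa$, then we would have
$g'\le\max(h,g'(\beta))$.
\qeddiamond
\end{proof}

Fix a cofinal family $(g_\xi)_{\xi<\dd}$ in $\GG$. By recursion on $\xi<\dd$ we
define $\HH_\xi\subseteq\GG$ and $g'_\xi\in\GG$. Let $\HH_\xi$ be the least set
that
\begin{itemize}
\item contains $g_\eta$ for $\eta\le\xi$, and $g'_\eta$ for $\eta<\xi$,
\item is closed under composition, and
\item contains $n_{P(h,h')}$ whenever $h,h'\in\HH_\xi$ and $P(h,h')$ is
unbounded.
\end{itemize}
Then $|\HH_\xi|\le|\xi|+\omega<\dd$. Let $g'_\xi$ be the function that
Claim~\ref{clm-unbounded} provides for $\HH_\xi$. The sets $\HH_\xi$ increase
with $\xi$.

A \emph{$\xi$-chain of length $k$} is a sequence $\alpha_0,\dots,\alpha_k$ in
$\kappa$ with
\[
g_\xi(\alpha_i)<\alpha_{i+1}\ \ (i<k)
\qquad\text{and}\qquad
\alpha_k<g'_\xi(\alpha_0).
\]
A set $Z\subseteq\kappa$ is \emph{$\xi$-thin} if there is a finite bound on the
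lengths of the $\xi$-chains in $Z$. Growth functions are nondecreasing, so a
nonempty subsequence of a $\xi$-chain is a $\xi$-chain. By the pigeonhole
principle, a finite union of $\xi$-thin sets is $\xi$-thin. Finally, a set
$D\subseteq\kappa$ is \emph{$h$-dense} if it meets the interval
$(\alpha,h(\alpha)]$ for every $\alpha<\kappa$.

\begin{clm}\label{clm-nocover}
Let $\xi_1<\dots<\xi_m<\dd$, and let $Z_i$ be $\xi_i$-thin for $1\le i\le m$.
Then $\kappa\setminus(Z_1\cup\dots\cup Z_m)$ is $h$-dense for some
$h\in\HH_{\xi_m+1}$.
\end{clm}

\begin{proof}[Proof of Claim~\ref{clm-nocover}]
We use induction on $m$. Put $\xi=\xi_m$ and
$D=\kappa\setminus(Z_1\cup\dots\cup Z_{m-1})$. Then $D$ is $h$-dense for some
$h\in\HH_\xi$. For $m>1$ this follows from the induction hypothesis, and for
$m=1$ we may take $h=g_0$.

Choose $k$ so that $Z_m$ contains no $\xi$-chain of length $k$. The function
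$h^*=(h\circ g_\xi)^k\circ h$ belongs to $\HH_\xi$, so the set
$P=P(h^*,g'_\xi)$ is unbounded. Given $\alpha\in P$, choose
\[
\alpha_0\in D\cap(\alpha,h(\alpha)]
\qquad\text{and}\qquad
\alpha_{i+1}\in D\cap\bigl(g_\xi(\alpha_i),h(g_\xi(\alpha_i))\bigr]
\ \ (i<k).
\]
Then $\alpha_k\le h^*(\alpha)<g'_\xi(\alpha)\le g'_\xi(\alpha_0)$. Hence these
points form a $\xi$-chain of length $k$, and one of them is outside $Z_m$. We
have shown that $D\setminus Z_m$ meets $(\alpha,g'_\xi(\alpha))$ for every
$\alpha\in P$. Consequently $D\setminus Z_m$ is $(g'_\xi\circ n_P)$-dense, and
$g'_\xi\circ n_P\in\HH_{\xi+1}$.
\qeddiamond
\end{proof}

Call a set \emph{thin} if it is $\xi$-thin for some $\xi<\dd$. In a finite union
of thin sets we may combine those with the same index. So by
Claim~\ref{clm-nocover}, $\kappa$ has no finite cover by thin sets and bounded
sets. It follows that some ultrafilter $\UU$ on $\kappa$ contains no thin set
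and no bounded set.

Let $g\in\GG$, and choose $\xi$ with $g\le g_\xi$. If $A\in\UU$ and $k\ge1$,
then $A$ contains a $\xi$-chain $\alpha_0,\dots,\alpha_k$. For $i<k$ we have
$g(\alpha_i)<\alpha_{i+1}\in A$, so $n_A(g(\alpha_i))\le\alpha_{i+1}$. Therefore
\[
(n_A\circ g)^k(\alpha_0)\le\alpha_k<g'_\xi(\alpha_0).
\]
By \eqref{eq-normal}, $g'_\xi$ is below no member of $G_{\UU,g}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-successor}]
Let $\UU$ be as in Lemma~\ref{lm-ultra}. The class $G_\UU$ is not cofinal, so
$M_\UU\ne T$. Let $H$ be a proper subsemigroup containing $M_\UU$, and let
$F=\{f_i:i<\kappa\}\subseteq T$. By Theorem~\ref{thm-test} there is a $g\in\GG$
with $H\subseteq N(G_{\UU,g})$. Since $\kappa$ is regular, there is a
$p\in\GG$ such that $g\le p$ and, for every $\alpha<\kappa$,
\[
p(\alpha)\ge\alpha+\mu
\qquad\text{and}\qquad
p(\alpha)\ge f_i(\xi)\ \text{ for all }i,\xi\le\alpha.
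\]
Each member of $G_{\UU,g}$ is below a member of $G_{\UU,p}$, so
$H\subseteq N(G_{\UU,p})$. For $i<\kappa$ the set $A=\kappa\setminus i$ belongs
to $\UU$, and $f_i\le p\circ n_A$. Hence $F\subseteq B(G_{\UU,p})$. By
Lemmas~\ref{lm-N} and~\ref{lm-ultra}, $N(G_{\UU,p})$ is a proper submonoid of
$T$ containing $H\cup F$.
\end{proof}

\section{Arbitrary infinite cardinals}\label{sec-generic}

In this section $\kappa$ is any infinite cardinal, and finite covers take the
place of growth. As usual, $\cov(\mathcal M)$ is the least number of meager sets
that cover the real line. We use the standard fact that in a countable partial
order, any family of fewer than $\cov(\mathcal M)$ dense sets is met by a filter
(see \cite[Section~7]{blass}).

\begin{thm}\label{thm-generic}
Assume that $2^\kappa=\kappa^+$, or that $\kappa=\omega$ and
$\cov(\mathcal M)=2^\omega$. Then $T$ has a remote submonoid.
\end{thm}

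\begin{cor}\label{cor-gch}
Assume GCH. Every proper subsemigroup of $\Omega^\Omega$ lies in a maximal
subsemigroup if and only if $\Omega$ is finite.
\end{cor}

As in the construction of \cite{bst} for groups, we adjoin generic elements one
step at a time. At each step we are given maps $f$ and $t$, and we look for
$r$ and $s$ with $t=r\circ f\circ s$. The difficulty is to keep certain earlier
maps outside certain monoids $K^\sharp$.

Fix $f,t\in T$ with $|f[\kappa]|=\kappa$. A \emph{condition} is a pair $(s,r)$
of partial maps on $\kappa$, with small domains, such that
\[
f(s(x))\in\dom r\quad\text{and}\quad r(f(s(x)))=t(x)
\qquad\text{for all }x\in\dom s.
\]
Conditions are ordered by extension. An extension is \emph{finite} if it adds
only finitely many points to the domains. We extend conditions by two rules.
\begin{enumerate}
\item[(R)] To define $r$ at a new point $z$, put $r(z)=0$.
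\item[(S)] To define $s$ at a new point $z$, choose $y$ with
$f(y)\notin\dom r$, and put $s(z)=y$ and $r(f(y))=t(z)$.
\end{enumerate}
Both rules produce conditions. Rule (S) can always be applied, because
$|f[\kappa]|=\kappa$. In particular, any given point can be put into both
domains by a finite extension.

A \emph{word} over a submonoid $K$ of $T$ is an expression
$w_\ell u_\ell w_{\ell-1}\cdots u_1w_0$, where $\ell\ge0$, each $w_i$ belongs to
$K$, and each $u_i$ is one of two symbols $\mathsf s,\mathsf r$. Substituting a
condition for these symbols turns a word into a partial map. For total maps $s$
and $r$, the words over $K$ yield exactly the members of
$\langle K\cup\{s,r\}\rangle$.

\begin{lm}\label{lm-extend}
Let $K$ be a submonoid of $T$, let $h\in T\setminus K^\sharp$, and assume that
$t\in K$ or $f\notin K^\sharp$. Let $V$ be a finite set of words over $K$, and
let $E\subseteq\kappa$ be small. For every condition $(s,r)$ there are a finite
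extension and a point $x$ such that $h(x)\notin E$, and such that in the
extension every word in $V$ is defined at $x$, with a value different from
$h(x)$.
\end{lm}

\begin{proof}
Let $W\subseteq K$ be a finite set containing $\id$ and all members of $K$ that
occur in $V$. Let $m$ be the total number of occurrences of $\mathsf s$ and
$\mathsf r$ in $V$, and put $C=\{0\}\cup\ran s\cup\ran r$. The set $C$ is small.

We shall choose a point $x$ and a finite set $Y$ such that
\begin{equation}\label{eq-Y}
|Y|\ge m,\qquad f|_Y\text{ is injective},\qquad f[Y]\cap\dom r=\emptyset.
\end{equation}
Then we evaluate the words of $V$ at $x$, one after another. Whenever a value of
$r$ or $s$ is needed and is not yet defined, we use (R) or (S), taking the point
$y$ in (S) from $Y$. The evaluation makes $m$ calls to $s$ or $r$, and each call
adds at most one point to $\dom r$. So by \eqref{eq-Y} a suitable $y$ is always
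available. It remains to choose $x$ and $Y$ so that $h(x)\notin E$ and no word
takes the value $h(x)$.

\smallskip
\emph{Case 1: $t\in K$.} Let $W^*\subseteq K$ be the set of products of at most
$2m+1$ members of $W\cup\{t\}$. Choose any $Y$ satisfying \eqref{eq-Y}. Since
$h$ escapes $W^*$, there is an $x$ with
\[
h(x)\notin W^*(x)\cup W^*[C\cup Y]\cup E.
\]
Put $X_0=\{x\}\cup C\cup Y$ and $X_{j+1}=X_j\cup t[W[X_j]]$. After $j$ calls the
ranges of $s$ and $r$ are contained in $X_j$. Indeed, if this holds for $j$,
then the next call is made at a point $z\in W[X_j]$, and any new value is $0$, a
member of $Y$, or $t(z)$. Hence each word takes a value in
$W[X_m]\subseteq W^*[X_0]$. This set does not contain $h(x)$.

\smallskip
\emph{Case 2: $f\notin K^\sharp$.} Now $f$ escapes $W$. So there is an infinite
set $Y'$ on which $f$ is injective and such that
\[
f(y)\notin W(y)\cup W[C]\cup\dom r\qquad\text{for all }y\in Y'.
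\]
Join distinct $y,y'\in Y'$ if $f(y')\in W(y)$ or $f(y)\in W(y')$. Any $n$
vertices span at most $n|W|$ edges, so this graph has no infinite clique. By
Ramsey's Theorem it has an independent set $Y_0$ of size $m+|W|$. Since $h$
escapes $W$, there is an $x$ with
\[
h(x)\notin W(x)\cup W[C\cup Y_0]\cup E.
\]
Let $Y=\{y\in Y_0:f(y)\notin W(x)\}$ and $X=\{x\}\cup C\cup Y$. Then
\eqref{eq-Y} holds, and
\begin{equation}\label{eq-miss}
f[Y]\cap W[X]=\emptyset.
\end{equation}
We show by induction that every call returns a member of $C\cup Y$. If this is
true of the earlier calls, then the next one is made at a point of $W[X]$. A
call to $s$ returns an original value of $s$ or a member of $Y$. By
\eqref{eq-miss}, a call to $r$ is not made at a point where (S) has defined $r$,
so it returns an original value of $r$ or $0$. This completes the induction.
Hence each word takes a value in $W[X]$, and this set does not contain $h(x)$.
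\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-generic}]
Put $\theta=2^\kappa$. Enumerate $T$ as $\{t_\beta:\beta<\theta\}$, and
$\theta\times T$ as $\{(\alpha_\gamma,f_\gamma):\gamma<\theta\}$. For
$P\subseteq T$ let $K_\beta(P)$ be the monoid generated by
$P\cup\{t_\eta:\eta\le\beta\}$. We construct an increasing sequence of sets
$P_\gamma\subseteq T$, and maps $h_\gamma\in T$, for $\gamma<\theta$, so that:
\begin{enumerate}
\item[(a)] $|P_\gamma|\le|\gamma|+\omega$;
\item[(b)] $h_\beta\notin K_\beta(P_\gamma)^\sharp$ for all $\beta<\gamma$;
\item[(c)] if $f_\gamma\notin K_{\alpha_\gamma}(P_\gamma)^\sharp$, then
$t_{\alpha_\gamma}=r\circ f_\gamma\circ s$ for some $r,s\in P_{\gamma+1}$.
\end{enumerate}
Let $P_0=\emptyset$, and take unions at limit ordinals. Condition (b) survives
at limits, because the covers in Lemma~\ref{lm-cover} are finite.

Suppose that $P_\gamma$ and $(h_\beta)_{\beta<\gamma}$ are given. Write
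$\alpha=\alpha_\gamma$, $f=f_\gamma$ and $t=t_\alpha$. If
$f\in K_\alpha(P_\gamma)^\sharp$, put $P_{\gamma+1}=P_\gamma$. Otherwise
$|f[\kappa]|=\kappa$, and we put $P_{\gamma+1}=P_\gamma\cup\{s,r\}$ for the maps
given by the next claim.

\begin{clm}\label{clm-step}
If $f\notin K_\alpha(P_\gamma)^\sharp$, then there are $s,r\in T$ such that
$t=r\circ f\circ s$ and $h_\beta\notin K_\beta(P_\gamma\cup\{s,r\})^\sharp$ for
all $\beta<\gamma$.
\end{clm}

\begin{proof}[Proof of Claim~\ref{clm-step}]
Let $\beta<\gamma$ and $K=K_\beta(P_\gamma)$. If $\beta\ge\alpha$, then
$t\in K$. If $\beta<\alpha$, then $K\subseteq K_\alpha(P_\gamma)$, so
$f\notin K^\sharp$. Together with (b), this shows that Lemma~\ref{lm-extend}
applies to $K$ and $h_\beta$. A \emph{task} is a pair $(\beta,V)$, where
$\beta<\gamma$ and $V$ is a finite set of words over $K_\beta(P_\gamma)$. By (a)
there are at most $|\gamma|+\omega<\theta$ tasks.

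Assume that $2^\kappa=\kappa^+$. List the tasks and the points of $\kappa$ in a
sequence of length $\kappa$ in which every task occurs $\kappa$ times. Build an
increasing sequence of conditions, starting with the empty one and taking
unions at limits. At a point of $\kappa$, pass to a finite extension that has
this point in both domains. At a task $(\beta,V)$, apply Lemma~\ref{lm-extend},
where $E$ is the set of values $h_\beta(x)$ obtained at the earlier occurrences
of the same task. Each step adds finitely many points, so the domains remain
small at every stage before $\kappa$, even if $\kappa$ is singular. The union
of the sequence is a pair of total maps $s,r$ with $t=r\circ f\circ s$. For each
task $(\beta,V)$, the map $h_\beta$ escapes the finite set of maps defined by
$V$.

Assume instead that $\kappa=\omega$ and $\cov(\mathcal M)=2^\omega$. There are
countably many conditions. For each $z<\omega$, the conditions having $z$ in
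both domains form a dense set. For each task $(\beta,V)$ and each $n<\omega$,
so do the conditions that satisfy the conclusion of Lemma~\ref{lm-extend} for
$h_\beta$, $V$ and $E=\{0,\dots,n-1\}$. Some filter meets all of these dense
sets, and its union is the required pair.
\qeddiamond
\end{proof}

To finish the step we choose $h_\gamma$ so that it escapes every finite subset
$W$ of $K_\gamma(P_{\gamma+1})$. There are fewer than $\theta$ such sets. If
$2^\kappa=\kappa^+$, list them as $(W_i)_{i<\kappa}$, each one $\kappa$ times,
and choose
\[
h_\gamma(i)\notin W_i(i)\cup\{h_\gamma(j):j<i\}\qquad(i<\kappa).
\]
In the other case, the maps that fail to escape a given $W$ form a meager
subset of the Baire space, and fewer than $2^\omega$ meager sets do not cover
that space. This completes the construction.

Let $P=\bigcup_{\gamma<\theta}P_\gamma$, and let $M$ be the monoid generated by
$P$. The monoids
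\[
L_\beta=K_\beta(P)^\sharp\qquad(\beta<\theta)
\]
form an increasing chain with union $T$, and each contains $M$. Every finite
subset of $K_\beta(P)$ lies in $K_\beta(P_\gamma)$ for some $\gamma>\beta$.
Hence (b) gives $h_\beta\notin L_\beta$. So all $L_\beta$ are proper, and so is
$M$.

Let $H$ be a proper subsemigroup containing $M$, and choose $\alpha$ with
$t_\alpha\notin H$. Suppose that some $f\in H$ is outside $L_\alpha$. Take
$\gamma$ with $(\alpha_\gamma,f_\gamma)=(\alpha,f)$. Then
$f\notin K_\alpha(P_\gamma)^\sharp$, and (c) yields $t_\alpha\in H$, a
contradiction. Thus $H\subseteq L_\alpha$. The cofinality of $2^\kappa$ exceeds
$\kappa$, so any set $F$ of at most $\kappa$ maps lies in $L_\beta$ for some
$\beta\ge\alpha$. Therefore $\langle H\cup F\rangle\subseteq L_\beta\ne T$.
\end{proof}

\section{$\mu^+$ versus $\omega$}\label{sec-versus}

The proof of Theorem~\ref{thm-successor} uses the fact that all sufficiently
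large ordinals below $\mu^+$ have the same cardinality $\mu$. Below such an
ordinal, the number of values at which a map exceeds a bound is either
negligible or as large as possible. On $\omega$ there are intermediate
possibilities. Our last theorem shows that they rule out every example of the
form $B(G)$, and in particular the monoid of \cite{gs1}.

\begin{thm}\label{thm-omega}
Let $\kappa=\omega$. If $G$ is a growth class that is not cofinal, then $B(G)$
lies in a maximal subsemigroup of $T$.
\end{thm}

\begin{proof}
Choose $g\in\GG$ below no member of $G$. For each $h\in G$ there are infinitely
many $n$ with $h(n)<g(n)$. Indeed, if $h(n)\ge g(n)$ for all $n\ge j$, then
$g\le h^{j+1}\in G$. The function
\[
\ell(m)=\Bigl\lfloor\sqrt{\min\{n:g(n)\ge m\}}\Bigr\rfloor
\]
is nondecreasing and unbounded, and $\ell(m)\le\sqrt n$ whenever $m\le g(n)$.
Let $H$ be the set of all $f\in T$ for which there are $h\in G$ and $c<\omega$
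such that
\[
|f[n]\setminus h(n)|\le c\,\ell(h(n))\qquad\text{for all }n<\omega.
\]
As in the proof of Lemma~\ref{lm-N}(1), $H$ contains $B(G)$. The inclusion
\eqref{eq-compose} shows that if $(h,c)$ and $(h',c')$ are witnesses for $f$ and
$f'$, then $(h'\circ h,c+c')$ is a witness for $f'\circ f$. So $H$ is a monoid.

Choose an injective map $\iota$ with $\iota(x)\ge g(2x)$ for all $x$. If
$h\in G$ and $h(n)<g(n)$, then $\iota(x)>h(n)$ whenever $n/2\le x<n$. For such
$n$ we have
\[
|\iota[n]\setminus h(n)|\ge\lfloor n/2\rfloor
\qquad\text{and}\qquad
\ell(h(n))\le\sqrt n.
\]
These $n$ are unbounded, so $\iota\notin H$. Thus $H$ is proper.

Now choose a strictly increasing map $e$ with $\ell(e(i))\ge i+1$ for all $i$.
Its range $Z$ satisfies $|Z\cap n|\le\ell(n)$ for all $n$. Hence $H$ contains
every map that is zero outside $Z$; any $h\in G$, with $c=1$, is a witness.
Every member of $T$ has the form $f\circ e$ for such a map $f$. Therefore
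$\langle H\cup\{e\}\rangle=T$, and $e\notin H$. By Zorn's Lemma some
subsemigroup is maximal among those that contain $H$ and omit $e$. Any strictly
larger subsemigroup contains $H\cup\{e\}$, and so equals $T$.
\end{proof}

After Theorems~\ref{thm-successor} and~\ref{thm-generic}, the question of
\cite{emp} remains undecided here only for limit cardinals $\kappa$ with
$2^\kappa>\kappa^+$. For $\kappa=\omega$ it remains undecided only when
$\cov(\mathcal M)<2^\omega$.

\end{document}
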